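\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\newcommand{\rel}[1]{\mathrel{#1}}

\title{The patterns of self-fullness among uniform joins of ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computably enumerable equivalence relation; self-full equivalence
relation; uniform join; cancellation}
\subjclass[2020]{03D30, 03D45}

\begin{document}

\begin{abstract}
A computably enumerable equivalence relation (ceer) is self-full if none of
its reductions to itself misses an equivalence class. Andrews, Schweber and
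Sorbi constructed two self-full ceers whose uniform join is not self-full. We
determine all the ways in which self-fullness can be distributed over the
finite uniform joins of a sequence of ceers. We first prove a cancellation
law, which implies that $X\oplus X$ is self-full whenever $X$ is. Hence the
self-full joins of a sequence are described by a simplicial complex. We then
show that every simplicial complex on $\omega$ occurs, and that the complexes
arising from uniformly c.e.\ sequences are exactly the $\Pi^0_3$ ones.
Moreover, we can arrange that each finite join $Z$ either has no nontrivial
reduction to itself or satisfies $Z\oplus Z\leq Z$.
\end{abstract}

\maketitle

\section{Introduction}\label{sct:introduction}

This paper classifies the possible behaviours of \emph{self-fullness} under
finite uniform joins. Given equivalence relations $X,Y$ on $\omega$, a
\emph{reduction} of $X$ to $Y$ is a total computable function $f$ satisfying
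\[
x\rel{X}y \Leftrightarrow f(x)\rel{Y}f(y)
\]
for all $x,y$. We write $X\leq Y$ if there is a reduction of $X$ to $Y$, and
$X\equiv Y$ if $X\leq Y\leq X$. The \emph{uniform join} $X\oplus Y$ consists of
a copy of $X$ on the even numbers and a copy of $Y$ on the odd numbers. We are
mainly concerned with computably enumerable equivalence relations, or
\emph{ceers}, whose study under $\leq$ goes back to Ershov \cite{Ershov} and to
Gao and Gerdes \cite{GG}. A ceer is \emph{universal} if all ceers reduce to it.

Following Andrews and Sorbi \cite{joinmeet}, we call $X$ \emph{self-full} if
the range of every reduction of $X$ to itself meets every class of $X$. This is
the same as saying that $X\oplus\Id_1\nleq X$, where $\Id_1$ has a single
class. The self-full degrees of ceers are precisely the non-universal
meet-irreducible ones \cite[Theorem~7.8]{joinmeet}, and they are used to
interpret arithmetic in \cite{arithmetic}. The notion has also been studied
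for equivalence relations which are not c.e.\ \cite{ABS,CCK}.

Self-fullness is an effective form of Dedekind-finiteness, and the union of two
Dedekind-finite sets is Dedekind-finite. The effective analogue of this fact is
false. Answering \cite[Question~1]{joinmeet}, Andrews, Schweber and Sorbi
\cite[Theorem~2.1]{ASS} built self-full ceers $X$ and $Y$ for which $X\oplus Y$
is not self-full. They went on to call a ceer $H$ \emph{hereditarily self-full}
if $H\oplus Y$ is self-full for every self-full ceer $Y$, and proved that every
non-universal ceer reduces to a hereditarily self-full one
\cite[Section~3]{ASS}.

Their example leaves several things undecided. Can one take $X=Y$? If three
ceers have pairwise self-full joins, is the join of all three self-full? How
far from self-full can the join of two self-full ceers be? As far as we know,
these questions have not been settled since. We answer them by describing all
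the patterns that can occur.

The answer to the first question is negative. In Theorem~\ref{thm:cancel} we
prove, for arbitrary equivalence relations on $\omega$, the cancellation law
\[
X\oplus A\leq X\oplus X\oplus B \quad\Longrightarrow\quad A\leq X\oplus B.
\]
It implies that $X\oplus X$ is self-full whenever $X$ is
(Corollary~\ref{cor:multiples}). Let us say that a \emph{complex} is a family
of nonempty finite subsets of $\omega$ which is closed under taking nonempty
subsets. It follows that for every sequence $(X_i)_{i\in\omega}$ there is a
complex $\Delta$ such that
\begin{equation}\label{eq:realize}
X_{i_1}\oplus\cdots\oplus X_{i_n}\text{ is self-full}
\quad\Longleftrightarrow\quad \{i_1,\ldots,i_n\}\in\Delta
\end{equation}
for all $n\geq1$ and all $i_1,\ldots,i_n$, repetitions being allowed.

Our main result, Theorem~\ref{thm:main}, says that there is no further
restriction: \emph{every complex arises in this way from a sequence of ceers,
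and a complex arises from a uniformly c.e.\ sequence if and only if it is
$\Pi^0_3$}. The ceers can be found above any given non-universal ceer. The
theorem of Andrews, Schweber and Sorbi corresponds to a complex which contains
$\{0\}$ and $\{1\}$ but not $\{0,1\}$.

The construction behind this result (Theorem~\ref{thm:construction}) also
answers the third question. Call $X$ \emph{rigid} if every reduction $f$ of $X$
to itself satisfies $f(x)\rel{X}x$ for all $x$. Rigid ceers are clearly
self-full. We make the joins indexed by members of $\Delta$ rigid, while
infinitely many copies of the whole sequence reduce to each of the joins
indexed by non-members. In particular there are rigid ceers $X,Y$ such that
$Z=X\oplus Y$ satisfies $Z\oplus Z\leq Z$.

The construction rests on two ideas from the proof of
\cite[Theorem~2.1]{ASS}: a new witness imitates an old element so that the two
may later be collapsed, and the orbit of a witness may be steered permanently
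out of a given summand. The cancellation law comes from a lemma on guessing a
bit of a sequence from the bits after it. There we use the first hypothesis on
a list which fits the data, as in Gold \cite{Gold} and Hardin and Taylor
\cite{HT}, and we treat periodic stretches separately, as in Krieger's marker
lemma \cite{Krieger}. Cancellation laws of this shape are known in the theory
of commutative monoids under the name of separativity; see \cite{AGOP}.

We regard the domain of a uniform join as the disjoint union of the domains of
its summands, and we use freely that $\oplus$ is monotone, associative and
commutative up to $\equiv$. We write $nX$ for the join of $n$ copies of $X$,
and $f^{(n)}$ for the $n$th iterate of $f$. Finite sets are identified with
their canonical indices. Note that \emph{a summand of a self-full equivalence
relation is self-full}, because $X\oplus\Id_1\leq X$ implies
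$X\oplus Y\oplus\Id_1\leq X\oplus Y$.

\section{Self-fullness is preserved when a summand is repeated}

In this section we prove the cancellation law. The equivalence relations
involved need not be c.e.

\begin{theorem}\label{thm:cancel}
Let $X,A,B$ be equivalence relations on $\omega$. If
$X\oplus A\leq X\oplus X\oplus B$, then $A\leq X\oplus B$. The same holds with
$B$ omitted.
\end{theorem}

\begin{proof}
The natural way to cancel $X$ is to apply the given reduction repeatedly to an
element of $A$, until it leaves the first copy of $X$. This is the classical
chain-chasing argument, which we record first.

\begin{lemma}\label{lem:exit}
Let $h$ reduce $X\oplus A$ to $X\oplus C$, and identify the two displayed
copies of $X$. Suppose that no $x$ in $X$ has all of its iterates $h^{(n)}(x)$
in $X$. Then $A\leq C$.
\end{lemma}

\begin{proof}
For $a$ in $A$, let $n(a)\geq1$ be least such that $h^{(n(a))}(a)$ is in $C$,
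and let $r(a)=h^{(n(a))}(a)$. By hypothesis $r$ is total and computable. If $a$
and $a'$ are equivalent, then so are their corresponding iterates. Hence
$n(a)=n(a')$, and $r(a)$ is equivalent to $r(a')$. Conversely, suppose that
$r(a)$ and $r(a')$ are equivalent, with $k=n(a')-n(a)\geq0$. As $h$ is a
reduction, $a$ is equivalent to $h^{(k)}(a')$ in $X\oplus A$. If $k>0$ then
$h^{(k)}(a')$ is in $X$, since $k<n(a')$, and this is impossible as $a$ is in
$A$. So $k=0$, and $a$ is equivalent to $a'$.
\end{proof}

\subsection*{Informal description}
The difficulty is that an orbit may stay in the first copy of $X$ forever.
However, the target has two copies of $X$, and we may interchange them over any
computable union of $X$-classes. Suppose that an orbit arrives at an element
$y$ in one of the two copies. If we can guess from the class of $y$ alone which
copy this is, then we can declare it to be the second copy, and the orbit
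leaves. One correct guess along each orbit is enough. From $y$ we can compute
the future of the orbit but not its past, so we need the following lemma.

Let $S$ be the shift on $2^\omega$, that is, $(S\eta)(k)=\eta(k+1)$.

\begin{lemma}\label{lem:guess}
Let $(\alpha_x)_{x\in\omega}$ be a uniformly computable sequence of elements of
$2^\omega$. There is a partial computable functional $\Gamma$ from $2^\omega$
to $\{0,1\}$ such that for every $x$, $\Gamma(\alpha_x)$ is defined and there
is some $n\geq1$ with $\Gamma(S^n\alpha_x)=\alpha_x(n-1)$.
\end{lemma}

\begin{proof}
Let $d_i=2^{i+2}$. For each $i$ we define two \emph{rules of level $i$}, which
try to guess the bit preceding a sequence $\eta$.
\begin{itemize}
\item[$P_i$:] This rule applies to $\eta$ if there is $p$ with
$1\leq p\leq 2d_i$ such that $\eta(k)=\eta(k+p)$ for all $k<3d_i$. It guesses
$\eta(p-1)$, for the least such $p$.
\item[$M_i$:] This rule applies to $\eta$ if $P_i$ does not, and there is $m$
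with $0\leq m\leq d_i$ such that $\eta(k)=\alpha_i(m+k)$ for all $k<6d_i$. For
the least such $m$, it guesses $\alpha_i(m-1)$ if $m>0$, and $0$ if $m=0$.
\end{itemize}
Let $\Gamma(\eta)$ be the guess of the first rule in the list
$P_0,M_0,P_1,M_1,\ldots$ which applies to $\eta$. Each rule inspects a finite
part of $\eta$, so $\Gamma$ is a partial computable functional. If
$0\leq n\leq d_x$, then $P_x$ or $M_x$ applies to $S^n\alpha_x$. Thus
$\Gamma(S^n\alpha_x)$ is defined, by a rule of level at most $x$.

\begin{claim}
If a rule of level $i$ applies both to $\eta$ and to $\zeta=S^t\eta$, where
$1\leq t\leq d_i$, then its guess on $\zeta$ is $\eta(t-1)$.
\end{claim}

\begin{proof}
Write $d=d_i$. Suppose that the rule is $P_i$, and that it uses the period $p$
for $\eta$ and the period $q$ for $\zeta$. Then
\[
\eta(t-1)=\eta(t-1+p)=\eta(t-1+p+q)=\eta(t-1+q)=\zeta(q-1).
\]
The first and third equalities use the period $p$ of $\eta$ at $k=t-1$ and
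$k=t-1+q$. The second uses the period $q$ of $\zeta$ at $k=p-1$. All three
values of $k$ are less than $3d$.

Suppose now that the rule is $M_i$, and that it uses $m$ for $\eta$ and $m'$
for $\zeta$. Then $\zeta(k)=\alpha_i(m+t+k)=\alpha_i(m'+k)$ for all $k<5d$.
If $m'\neq m+t$, write these two numbers as $a$ and $a+p$, in some order, with
$1\leq p\leq2d$. For $k<3d$ we get
$\zeta(k)=\alpha_i(a+p+k)=\zeta(k+p)$. So $P_i$ applies to $\zeta$, contrary to
the assumption that $M_i$ does. Hence $m'=m+t$, and the guess is
$\alpha_i(m+t-1)=\eta(t-1)$.
\end{proof}

Fix $x$, and call $n\in\{1,\ldots,d_x\}$ a \emph{mistake} if
$\Gamma(S^n\alpha_x)\neq\alpha_x(n-1)$. By the claim, two mistakes made by the
same rule of level $i\leq x$ are more than $d_i$ apart. So this rule makes at
most $d_x/d_i=2^{x-i}$ mistakes. The total number of mistakes is therefore at
most
\[
2\sum_{i\leq x}2^{x-i}=2^{x+2}-2<d_x,
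\]
and some $n\in\{1,\ldots,d_x\}$ is not a mistake.
\end{proof}

\subsection*{Construction:}
Let $f$ reduce $X\oplus A$ to $X\oplus X\oplus B$. We write the elements of the
two copies of $X$ in the target as $(y,0)$ and $(y,1)$. Define computable
functions $g$ and $\tau$ on $X$ as follows. If $f(x)=(y,j)$, let $g(x)=y$ and
$\tau(x)=j$. If $f(x)$ is in $B$, let $g(x)=x$ and $\tau(x)=0$. Since $f$ is a
reduction, $x\rel{X}x'$ implies $g(x)\rel{X}g(x')$ and $\tau(x)=\tau(x')$. Let
\[
\alpha_x(n)=\tau(g^{(n)}(x)).
\]
These sequences are uniformly computable, $\alpha_x$ depends only on the class
of $x$, and $S\alpha_x=\alpha_{g(x)}$. Take $\Gamma$ from
Lemma~\ref{lem:guess} and put $\gamma(x)=\Gamma(\alpha_x)$. Then $\gamma$ is
total, computable, and constant on $X$-classes. Let $\pi$ be the identity on
$B$, and let
\[
\pi(y,j)=
\begin{cases}
(y,1), &\text{if $j=\gamma(y)$},\\
(y,0), &\text{if $j\neq\gamma(y)$}.
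\end{cases}
\]
Finally, let $h=\pi\circ f$.

\subsection*{Verification:}
For each $X$-class, $\pi$ either fixes its two copies or interchanges them.
Hence $\pi$ reduces $X\oplus X\oplus B$ to itself, and $h$ reduces $X\oplus A$
to $X\oplus C$. Here we identify $x$ with $(x,0)$, and $C=X\oplus B$ is made up
of the second copy of $X$ and of $B$.

Suppose that all $h$-iterates of some $x$ lie in the first copy of $X$. By
induction on $n$ we then have $h^{(n)}(x)=g^{(n)}(x)$ and
\[
f(g^{(n)}(x))=\bigl(g^{(n+1)}(x),\alpha_x(n)\bigr).
\]
Since $\pi$ sends this element to the first copy,
\[
\alpha_x(n)\neq\gamma(g^{(n+1)}(x))=\Gamma(S^{n+1}\alpha_x)
\]
for every $n$. This contradicts Lemma~\ref{lem:guess}. So
Lemma~\ref{lem:exit} applies, and $A\leq X\oplus B$. If $B$ is omitted, the
argument is unchanged, with $C=X$.
\end{proof}

\begin{corollary}\label{cor:multiples}
If $X$ is self-full, then $nX$ is self-full for every $n\geq1$.
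\end{corollary}

\begin{proof}
Suppose that $n\geq2$ and $nX\oplus\Id_1\leq nX$. Apply
Theorem~\ref{thm:cancel} with $A=(n-1)X\oplus\Id_1$ and $B=(n-2)X$, omitting
$B$ if $n=2$. We get $(n-1)X\oplus\Id_1\leq(n-1)X$. Repeating this, we arrive
at $X\oplus\Id_1\leq X$.
\end{proof}

\begin{corollary}
For every $X$, the chain $X\leq2X\leq3X\leq\cdots$ is either strictly
increasing or constant up to $\equiv$.
\end{corollary}

\begin{proof}
For $n\geq2$, Theorem~\ref{thm:cancel} shows that $(n+1)X\leq nX$ implies
$nX\leq(n-1)X$. So if the chain is not strictly increasing then $2X\leq X$, and
hence $nX\leq X$ for all $n$.
\end{proof}

\section{Rigid joins and joins which absorb themselves}

In this section we build a sequence of ceers from a given $\Pi^0_3$ complex.
For a sequence $(X_i)_{i\in\omega}$ and a nonempty finite set $F$, we write
$X_F=\bigoplus_{i\in F}X_i$. An infinite uniform join is formed by placing its
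$i$th summand on the $i$th column of $\omega$.

\begin{theorem}\label{thm:construction}
Let $\Delta$ be a $\Pi^0_3$ complex. There is a uniformly c.e.\ sequence of
ceers $(X_i)_{i\in\omega}$, with join $Z=\bigoplus_{i\in\omega}X_i$, such that
for every nonempty finite set $F$:
\begin{enumerate}
\item if $F\in\Delta$, then $X_F$ is rigid;
\item if $F\notin\Delta$, then $\bigoplus_{j\in\omega}Z\leq X_F$. In
particular $X_F\equiv Z$ and $X_F\oplus X_F\leq X_F$, so $X_F$ is not
self-full.
\end{enumerate}
\end{theorem}

\begin{proof}
Since non-membership in $\Delta$ is $\Sigma^0_3$, there is a computable
function $p$ such that for all nonempty finite $F$,
\[
F\notin\Delta\Leftrightarrow(\exists m)[W_{p(F,m)}\text{ is infinite}].
\]
A \emph{letter} is a triple $\lambda=(F,m,j)$, with $F$ a nonempty finite set
and $m,j\in\omega$. We put $F_\lambda=F$ and $V_\lambda=W_{p(F,m)}$. The letter
is \emph{live} if $V_\lambda$ is infinite, in which case
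$F_\lambda\notin\Delta$. A \emph{word} is a finite, possibly empty, string of
letters, and $\#u$ is the code of the word $u$ in a fixed effective one-to-one
coding.

A \emph{node} is a pair $(c,u)$, with $c\in\omega$ and $u$ a word. For a node
$x=(c,u)$ and a word $v$, we write $xv=(c,uv)$. The nodes with first coordinate
$c$ form the \emph{tree} $T_c$ of \emph{index} $c$, whose \emph{root} $r_c$ is
given by the empty word. A node $(c,u)$ is \emph{admitted} if $|V_\lambda|>c$
for every letter $\lambda$ of $u$. The set $D$ of admitted nodes is c.e., and
it contains all roots. We identify nodes with numbers, so that the partial
computable functions $\phi_e$ act on nodes. We adopt the convention that if
$\phi_{e,s}(x)\downarrow=y$, then $x$ and $y$ lie in trees of index at most
$s$.

We build a ceer $\sim$ on the nodes by grafting. If $z$ lies in a tree of index
less than $c$, then to \emph{graft $T_c$ at $z$} is to collapse $r_cu$ with
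$zu$ for every word $u$. Each tree will be grafted at most once, and there will
be at most one graft at each stage. Define the \emph{normal form} $\nu_s(x)$ by
recursion on the index of the tree containing $x$:
\[
\nu_s(r_cu)=
\begin{cases}
\nu_s(zu), &\text{if $T_c$ has been grafted at $z$ by the end of stage $s$},\\
r_cu, &\text{if $T_c$ has not been grafted by the end of stage $s$}.
\end{cases}
\]
Passing to the normal form does not increase the index, and
$\nu_s(xu)=\nu_s(x)u$. If $T_c$ is grafted at $z$ at stage $s+1$, then
\begin{equation}\label{eq:graft}
\nu_{s+1}(x)=
\begin{cases}
\nu_s(z)u, &\text{if $\nu_s(x)=r_cu$},\\
\nu_s(x), &\text{if $\nu_s(x)\notin T_c$}.
\end{cases}
\end{equation}
In particular, this graft does not affect the normal form of a node in a tree
of index less than $c$. So $\nu(x)=\lim_s\nu_s(x)$ exists, and we let $x\sim y$
if $\nu(x)=\nu(y)$. By \eqref{eq:graft}, normal forms which are equal stay
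equal, so $\sim$ is c.e. From $\nu(xu)=\nu(x)u$ we obtain, for all words $u,v$
and letters $\lambda,\mu$,
\begin{equation}\label{eq:free}
x\sim y\Leftrightarrow xu\sim yu,\qquad
xu\sim xv\Rightarrow u=v,\qquad
x\lambda\sim y\mu\Rightarrow\lambda=\mu.
\end{equation}

We also build a computable \emph{colouring} $\chi$ of the nodes by natural
numbers. It will be constant on $\sim$-classes, and will satisfy
$\chi(x\lambda)\in F_\lambda$. Let $D_G=\{x\in D:\chi(x)\in G\}$. The ceer
$X_i$ will be a copy of the restriction of $\sim$ to $D_{\{i\}}$.

We say that $\phi_e$ is a \emph{self-reduction of $D_G$} if it is defined on
$D_G$, maps $D_G$ into $D_G$, and satisfies
$x\sim y\Leftrightarrow\phi_e(x)\sim\phi_e(y)$ for $x,y\in D_G$. We say that
$T_c$ \emph{avoids $G$} if $T_c$ is never grafted, and
$\chi(r_cu\lambda)\notin G$ for all but finitely many of the words $u\lambda$
with $F_\lambda\nsubseteq G$. For all $e,n\in\omega$, all nodes $z$, and all
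nonempty finite sets $G$, we have the requirement:

\begin{description}
\item[$R_{e,z,G,n}$] If $\phi_e$ is a self-reduction of $D_G$ and $z\in D_G$,
then there are $c\geq n$ and a word $u$ such that $T_c$ avoids $G$,
$r_c\in D_G$, and
\[
\phi_e(z)\sim zu,\qquad \phi_e(r_c)\sim r_cu.
\]
\end{description}
We fix a computable priority ordering of the requirements, of type $\omega$.

\subsection*{Informal description of the strategy}
Once $z$ is admitted and $\phi_e(z)$ has converged, we take a new tree $T_c$
and colour each $r_cu$ like $zu$. This keeps open the option of grafting $T_c$
at $z$. We then wait for $\phi_e(r_c)$ to converge. If it is already equivalent
to $\phi_e(z)$, we diagonalize by leaving $r_c$ and $z$ apart. If it is not, we
would like to diagonalize by grafting. This fails only when the graft would
also collapse $\phi_e(r_c)$ with $\phi_e(z)$, and in that event we have found
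the word $u$ which the requirement asks for. We then stop copying colours, and
make $T_c$ avoid $G$.

\subsection*{Construction:}
At each stage a requirement is \emph{initialized}, \emph{waiting} with some
tree, or \emph{finished}. When a requirement is initialized it abandons its
tree, if it has one, and no further action is ever taken on that tree.

\subsubsection*{Stage $0$}
Initialize every requirement.

\subsubsection*{Stage $s+1$}
A requirement $R_{e,z,G,n}$ \emph{requires attention} if it is among the first
$s$ requirements, $n\leq s$, and one of the following holds:
\begin{enumerate}[(a)]
\item it is initialized, $z$ has been enumerated into $D$ within $s$ steps, and
$\phi_{e,s}(z)\downarrow$;
\item it is waiting with a tree $T_c$, and $\phi_{e,s}(r_c)\downarrow$.
\end{enumerate}
If there is no such requirement, do nothing. Otherwise the one of highest
priority, say $R=R_{e,z,G,n}$, acts, and all requirements of lower priority are
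initialized.

If (a) holds, let $c=2s+1$. Assign to $T_c$ the \emph{model} $z_c=z$ and the
set $G_c=G$. Now $R$ is waiting with $T_c$. Note that $c\geq n$, and that $z$
and $\phi_e(z)$ lie in trees of index less than $c$.

If (b) holds, let $y=\phi_e(z)$ and $y'=\phi_e(r_c)$, and follow the first case
which applies.
\begin{description}
\item[Case 1] $\nu_s(y')=\nu_s(y)$. Do nothing to $T_c$.
\item[Case 2] There is a word $u$ with $\nu_s(y')=r_cu$ and
$\nu_s(y)=\nu_s(z)u$. Declare $T_c$ \emph{released}.
\item[Case 3] Otherwise, graft $T_c$ at $z$.
\end{description}
In all three cases $R$ is now finished. This ends the stage.

\subsubsection*{The colouring}
The stages make no reference to colours, so we may define $\chi$ afterwards, by
recursion on the index $c$. If $T_c$ is never assigned a model, let
$\chi(r_c)=\lfloor c/2\rfloor$ and $\chi(r_cu\lambda)=\min F_\lambda$.

Suppose that $T_c$ has a model. Call a word $u$ \emph{exceptional for $c$} if
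$u$ is nonempty, its last letter $\lambda$ satisfies $F_\lambda\nsubseteq G_c$,
and $T_c$ is released at some stage $\leq\#u$. Let
\[
\chi(r_cu)=
\begin{cases}
\min(F_\lambda\smallsetminus G_c), &\text{if $u$ is exceptional for $c$ and ends in $\lambda$},\\
\chi(z_cu), &\text{if $u$ is not exceptional for $c$}.
\end{cases}
\]

\subsection*{Verification:}

\begin{lemma}\label{lem:colours}
The colouring $\chi$ is computable, and for every node $x$:
\begin{enumerate}
\item $\chi(x\lambda)\in F_\lambda$ for every letter $\lambda$;
\item $\chi(\nu(x))=\chi(x)$, so $\chi$ is constant on $\sim$-classes;
\item if $x$ is admitted, then so is $\nu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A model can be assigned to $T_c$ only at the stage $s+1$ with $c=2s+1$, so we
can decide whether $T_c$ has one. We can also decide whether $u$ is exceptional
for $c$, by running $\#u$ stages. As $z_c$ lies in a tree of smaller index, the
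recursion terminates, and $\chi$ is computable.

All three items follow by induction on the index. Item (1) is immediate from
the definition. For (2), a grafted tree $T_c$ is never released, so
$\chi(r_cu)=\chi(z_cu)$ for all $u$. For (3), a model $z_c$ is admitted and
lies in a tree of index less than $c$, so if $r_cu$ is admitted then so is
$z_cu$.
\end{proof}

The sets $D_{\{i\}}$ are uniformly c.e., and $r_{2i}\in D_{\{i\}}$. Choose
uniformly computable surjections $h_i\colon\omega\to D_{\{i\}}$, and define
\[
a\rel{X_i}b\Leftrightarrow h_i(a)\sim h_i(b).
\]
Nodes of different colours are inequivalent. So for a nonempty finite $G$, the
maps $h_i$ with $i\in G$ combine into a reduction $h_G$ of $X_G$ to $\sim$ with
range $D_G$. In the same way we get a reduction $h$ of $Z$ to $\sim$ with range
$D$. We write $h_G^{-1}$ for the partial computable function which sends each
$x\in D_G$ to its least $h_G$-preimage.

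\begin{lemma}
If $F\notin\Delta$, then $\bigoplus_{j\in\omega}Z\leq X_F$.
\end{lemma}

\begin{proof}
Fix $m$ such that $W_{p(F,m)}$ is infinite, and let $\lambda_j=(F,m,j)$. These
letters are live, so $x\lambda_j$ is admitted whenever $x$ is. Its colour is in
$F$ by Lemma~\ref{lem:colours}(1). By \eqref{eq:free},
$x\lambda_j\sim y\lambda_k$ if and only if $j=k$ and $x\sim y$. Thus
$\langle j,a\rangle\mapsto h_F^{-1}(h(a)\lambda_j)$ is the desired reduction.
\end{proof}

\begin{lemma}
Every requirement acts finitely often and is satisfied.
\end{lemma}

\begin{proof}
A requirement acts at most twice after each initialization, and after stage $0$
it is initialized only when a requirement of higher priority acts. By
induction, every requirement acts finitely often.

Consider $R=R_{e,z,G,n}$, where $\phi_e$ is a self-reduction of $D_G$ and
$z\in D_G$. After its last initialization, $R$ acts under (a) and takes a tree
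$T_c$ with $c\geq n$. The empty word is not exceptional, so
$\chi(r_c)=\chi(z)$, and therefore $r_c\in D_G$. Hence $\phi_e(r_c)$ converges,
and $R$ acts under (b) at some stage $s+1$. Let $y=\phi_e(z)$ and
$y'=\phi_e(r_c)$.

The four nodes $z,r_c,y,y'$ lie in trees of index at most $s$. Any graft after
stage $s+1$ is made by a requirement of lower priority. That requirement was
initialized at stage $s+1$, so the tree it grafts has index greater than $s$.
Thus $\nu$ agrees with $\nu_{s+1}$ on the four nodes. Moreover
$\nu_s(r_c)=r_c$, since only $R$ can graft $T_c$, while $\nu_s(z)$ and
$\nu_s(y)$ lie in trees of index less than $c$.

In Case 1 we would have $y\sim y'$ and $z\not\sim r_c$, which is impossible.

In Case 3 we would have $z\sim r_c$, and $\nu(y)=\nu_s(y)$ by
\eqref{eq:graft}. If $\nu_s(y')\notin T_c$, then
$\nu(y')=\nu_s(y')\neq\nu_s(y)$, because Case 1 fails. If $\nu_s(y')=r_cu$,
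then $\nu(y')=\nu_s(z)u\neq\nu_s(y)$, because Case 2 fails. Either way
$y\not\sim y'$, which is again impossible.

So Case 2 holds, and it provides a word $u$ with $y\sim zu$ and $y'\sim r_cu$.
The tree $T_c$ is released at stage $s+1$, and is never grafted. Only finitely
many words have code at most $s$, so $T_c$ avoids $G$ by the definition of
$\chi$.
\end{proof}

\begin{lemma}\label{lem:live}
If $\phi_e$ is a self-reduction of $D_G$ and $z\in D_G$, then there is a unique
word $u$ with $\phi_e(z)\sim zu$, and all letters of $u$ are live.
\end{lemma}

\begin{proof}
Such a word exists by $R_{e,z,G,0}$, and it is unique by \eqref{eq:free}. So
for every $n$, the requirement $R_{e,z,G,n}$ holds with this same $u$ and some
$c\geq n$. As $T_c$ is never grafted, $\nu(\phi_e(r_c))=r_cu$. The node
$\phi_e(r_c)$ is admitted, so $r_cu$ is admitted by
Lemma~\ref{lem:colours}(3). Therefore $|V_\lambda|>c\geq n$ for every letter
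$\lambda$ of $u$. Since $n$ was arbitrary, these letters are live.
\end{proof}

\begin{lemma}
If $G\in\Delta$, then $X_G$ is rigid.
\end{lemma}

\begin{proof}
Let $f$ reduce $X_G$ to itself. Then $\phi_e=h_G\circ f\circ h_G^{-1}$ is a
self-reduction of $D_G$, and it suffices to show that $\phi_e(z)\sim z$ for all
$z\in D_G$. Suppose that $\phi_e(z)\not\sim z$, and take $c$ and $u$ from
$R_{e,z,G,0}$. Then $u$ is nonempty, so $\phi_e(r_c)\not\sim r_c$ by
\eqref{eq:free}.

Let $x_k=\phi_e^{(k)}(r_c)$. All these nodes are in $D_G$, and
$x_{k+1}\not\sim x_k$ for every $k$, because $\phi_e$ is a self-reduction. By
Lemma~\ref{lem:live} there are words $v_k$ of live letters, necessarily
nonempty, with $x_{k+1}\sim x_kv_k$. Hence
\[
x_{k+1}\sim r_cv_0v_1\cdots v_k.
\]
The words $v_0\cdots v_k$ are pairwise distinct, and each ends in a live letter
$\lambda$. For such a letter $F_\lambda\notin\Delta$, and so
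$F_\lambda\nsubseteq G$, since $G\in\Delta$ and $\Delta$ is a complex. As $T_c$
avoids $G$, we get $\chi(x_{k+1})=\chi(r_cv_0\cdots v_k)\notin G$ for all large
$k$. This contradicts $x_{k+1}\in D_G$.
\end{proof}

Both parts of the theorem are now proved.
\end{proof}

Taking $\Delta$ to consist of the nonempty sets with fewer than $n$ elements
gives the following. Already for $n=2$ it strengthens
\cite[Theorem~2.1]{ASS}.

\begin{corollary}\label{cor:n}
For every $n\geq2$ there are $n$ ceers such that the uniform join of any $n-1$
of them is rigid, while the uniform join $Z$ of all of them satisfies
$Z\oplus Z\leq Z$.
\end{corollary}

\section{The patterns of self-fullness}

We now combine the two preceding sections.

\begin{defi}
A sequence $(X_i)_{i\in\omega}$ of equivalence relations \emph{realizes} the
complex $\Delta$ if \eqref{eq:realize} holds for all $n\geq1$ and all
$i_1,\ldots,i_n\in\omega$, not necessarily distinct.
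\end{defi}

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item Every sequence of equivalence relations on $\omega$ realizes a complex.
\item A complex is realized by a uniformly c.e.\ sequence of ceers if and only
if it is $\Pi^0_3$.
\item Every complex is realized by a sequence of ceers.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, all ceers of the sequence can be taken above
any given non-universal ceer.
\end{theorem}

\begin{proof}
(1) Let $\Delta$ consist of the sets $F$ for which $X_F$ is self-full. This is
a complex, since summands of self-full equivalence relations are self-full. Let
$J=X_{i_1}\oplus\cdots\oplus X_{i_n}$ and $F=\{i_1,\ldots,i_n\}$. Up to
$\equiv$, $X_F$ is a summand of $J$, and $J$ is a summand of $nX_F$. So if $J$
is self-full, then so is $X_F$. If $X_F$ is self-full, then so is $nX_F$ by
Corollary~\ref{cor:multiples}, and hence so is $J$.

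(2) For a uniformly c.e.\ sequence, the statement that $\phi_e$ is a reduction
of $X_F\oplus\Id_1$ to $X_F$ is $\Pi^0_2$ in $e$ and $F$. So the complex in (1)
is $\Pi^0_3$. The converse follows from Theorem~\ref{thm:construction} and (1).

(3) We embed all complexes in a single computable one. For a complex $\Sigma$,
let $\Sigma|i$ be the family of those members of $\Sigma$ which are contained
in $\{0,\ldots,i\}$. The pairs $(i,\Sigma|i)$ form an infinite decidable set of
finite objects, which we identify with $\omega$. Let $U$ consist of all sets
\[
\{(i,\Sigma|i):i\in F\},\qquad\text{where $\Sigma$ is a complex and $F\in\Sigma$}.
\]
Clearly $U$ is a complex. For any complex $\Delta$ and nonempty finite $F$, the
set $\{(i,\Delta|i):i\in F\}$ determines both $F$ and $\Delta|\max F$. It
therefore belongs to $U$ if and only if $F\in\Delta$. This also shows that $U$
is computable: to test a finite set of pairs, it is enough to try for $\Sigma$
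the second coordinate of a pair with greatest first coordinate. By (2), $U$ is
realized by a sequence of ceers $(Y_v)_{v\in\omega}$. Then the ceers
$X_i=Y_{(i,\Delta|i)}$ realize $\Delta$.

Finally, let $A$ be a non-universal ceer. By the result of
\cite[Section~3]{ASS} quoted in Section~\ref{sct:introduction}, there is a
hereditarily self-full $H$ with $A\leq H$. For any ceer $J$ and any $n\geq1$,
$J\oplus nH$ is self-full if and only if $J$ is. So if $(X_i)_{i\in\omega}$
realizes $\Delta$, then so does $(X_i\oplus H)_{i\in\omega}$, and the new
sequence is uniformly c.e.\ if the old one is.
\end{proof}

Non-universality is needed in the last clause, since a universal ceer is not
self-full.

We end with two observations. By Corollary~\ref{cor:multiples}, two equivalent
self-full ceers have a self-full join. The first observation shows that it is
not enough for them to be comparable.

\begin{observation}
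There are self-full ceers $X\leq Y$ such that $X\oplus Y$ is not self-full.
\end{observation}

\begin{proof}
Take self-full ceers $X$ and $Y_0$ whose join is not self-full. As $X$ is not
universal, it reduces to a hereditarily self-full $H$. Then $Y=Y_0\oplus H$ is
self-full, $X\leq Y$, and $X\oplus Y$ has the summand $X\oplus Y_0$.
\end{proof}

The hereditarily self-full ceers were proposed in \cite{ASS} as a substitute
for the self-full ceers when closure under $\oplus$ is required. The second
observation locates them among all such substitutes. Call a class of self-full
ceers \emph{closed} if it is closed under $\oplus$ and $\equiv$. By Zorn's
lemma, every closed class is contained in a maximal one.

\begin{observation}
There are $2^{\aleph_0}$ maximal closed classes. Their union is the class of
self-full ceers, and their intersection is the class of hereditarily self-full
ceers.
\end{observation}

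\begin{proof}
Let $(X_i)_{i\in\omega}$ be a sequence of ceers realizing the complex of all
nonempty finite sets which include no pair $\{2i,2i+1\}$. For each
$\beta\in2^\omega$, the ceers $X_{2i+\beta(i)}$ generate a closed class, and no
closed class includes two of these classes. As there are only countably many
ceers, there are exactly $2^{\aleph_0}$ maximal closed classes.

If $Y$ is self-full, then by Corollary~\ref{cor:multiples} the ceers equivalent
to some $nY$ form a closed class. So $Y$ belongs to a maximal closed class.

If $X$ is not hereditarily self-full, take a self-full $Y$ for which
$X\oplus Y$ is not self-full. A maximal closed class containing $Y$ omits $X$.
If $X$ is hereditarily self-full, then $X$ is self-full, being a summand of
$X\oplus\Id_1$. Given a closed class $\mathcal C$, the ceers equivalent to one
of $C$, $nX$, or $C\oplus nX$, with $C\in\mathcal C$ and $n\geq1$, again form a
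closed class. So if $\mathcal C$ is maximal, then $X\in\mathcal C$.
\end{proof}

\end{document}
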